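# Multi-frequency minority games with rare traders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The colored minority game is studied when trading frequencies may vanish as the number $N$ of agents grows. The relevant parameter is the mean number $\lambda$ of active traders per round. We prove that the mean-field predictability is exact to leading order whenever $\lambda\to\infty$, and we determine the residual predictability that it misses below the critical point. Without multiplicative noise the residue scales as $\lambda e^{-2\lambda}$, with an explicit prefactor. It disappears at a second threshold, $\lambda=\frac12\log N+\log\log N$, where it follows a Poisson law. Multiplicative noise on any finite fraction of the trades moves the threshold to $J^{-1}\log N$, with an explicit $J<1$. The results hold for the on-line and batch dynamics from arbitrary initial conditions.

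## 1 Introduction

Markets become efficient because traders exploit the regularities they find, and thereby erase them. It is natural to ask how much trading this takes. The minority game (MG) [1] is one of the few models in which the question can be posed quantitatively. Its $N$ adaptive agents respond to one of $P=\alpha N$ public information patterns and are rewarded for being on the minority side. Above a critical value $\alpha_c$ the patterns help to predict the excess demand. Below it the predictability $H$ vanishes.

This picture was obtained with replicas [2,3] and with generating functionals [4,5]. Both methods treat the contribution of the other agents as a Gaussian field, and both compute $H$ to leading order in $N$.

In the colored minority game (CMG) of Marsili and Piai [6], each agent has its own trading frequency. De Martino [7] studied the batch dynamics of this model. Assuming an ergodic stationary state, he obtained $H$ and $\alpha_c$ for general distributions of frequencies and learning rates. Heterogeneous weights and time scales have been considered in [8–10], and diluted interactions with diverging connectivity in [11]. In [6,7] the frequencies do not depend on $N$, and the resulting $\alpha_c$ is unchanged if all of them are multiplied by a common factor. Taken literally, this says that arbitrarily rare trading is enough for efficiency. To our knowledge, the limits of this conclusion have not been determined.

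In this work the frequencies may have any order of magnitude from $1/N$ to $1$. We first reduce the stationary state to a convex problem, and show that there is no efficient phase when the mean number $\lambda$ of active traders stays finite (Sec. 2). We then prove the formulas of [7] for $H$ and $\alpha_c$ for every $\lambda\to\infty$, which also settles a discrepancy between [6] and [7] (Sec. 3). The main results concern $\alpha<\alpha_c$, where those formulas simply give zero. There the exploitable information is confined to a small set of patterns (Sec. 4). This allows us to compute it and to locate a second phase boundary, both without (Sec. 5) and with (Sec. 6) multiplicative noise. Conclusions follow in Sec. 7.

Logarithmic thresholds caused by local defects are familiar from sparse random matrices [12], and the corresponding question for random convex hulls was raised in [13]. In the CMG a single defective pattern is harmless in the absence of noise, and the threshold is set by pairs. No replica or ergodicity assumption is used below.

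## 2 CMG with rare traders

Let $P/N\to\alpha\in(0,\infty)$. Agent $i$ has two strategies $g=1,2$. The quenched actions $a_{ig}^\mu$ are independent. They equal $\pm1$ with probability $f_i/2$ each, and $0$ otherwise. We set

$$
\lambda=\sum_i f_i,\qquad \bar f=\lambda/N,\qquad f_i=\bar f\,w_i .
$$

With $\omega_i=(a_{i1}+a_{i2})/2$ and $\xi_i=(a_{i1}-a_{i2})/2$, define

$$
B_\mu(m)=\sum_i(\omega_i^\mu+m_i\xi_i^\mu)=\sum_{i,g}x_{ig}a_{ig}^\mu,\qquad x_{i1}=\frac{1+m_i}2,\quad x_{i2}=\frac{1-m_i}2 .
$$

At round $n$ each agent picks $s_i(n)=\pm1$, and a pattern $\mu(n)$ is drawn uniformly and independently. The excess demand and the preferences obey

$$
A(n)=N^{-1/2}B_{\mu(n)}(s(n)),\qquad y_i(n+1)=y_i(n)-\xi_i^{\mu(n)}A(n). \tag{1}
$$

In the batch game the increment is averaged over the patterns.

About the decision rule we assume only the following. The conditional mean $m_i(n)$ of $s_i(n)$ given the past is $F_i(y_i(n))$, where $|F_i|\le h_i\le 1$ and $F_i(y)\to\pm h_i$ as $y\to\pm\infty$. This covers the three rules of [7]. Deterministic decisions and additive noise, with any positive learning rates $\Gamma_i$, have $h_i=1$. Multiplicative noise has $h_i=\tanh\Gamma_i$.

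The $w_i$ are bounded by a constant $W$. The empirical law of $(w_i,h_i)$ converges to that of a pair $(w,h)$ with $\overline{wh}>0$, where the bar denotes the average. Frequencies and learning rates may be correlated. We write "whp" for "with probability tending to one as $N\to\infty$", and $o_p(1)$ for a quantity tending to zero in probability. The letters $c,C$ denote positive constants.

The predictability is $H=P^{-1}\sum_\mu\langle A|\mu\rangle^2$, where $\langle A|\mu\rangle$ is the long-time average of $A$ over the rounds with pattern $\mu$. In the batch game it is the time average of $N^{-1/2}B_\mu(s(n))$. Let

$$
\mathcal E=\min_{|m_i|\le h_i}\|B(m)\|_2^2,\qquad u=B(m^*), \tag{2}
$$

where $m^*$ is any minimizer. The vector $u$ is unique, being the point of a convex set closest to the origin. We claim that for every $N$, every choice of strategies and every initial condition, almost surely

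$$
\langle A|\mu\rangle=u_\mu/\sqrt N,\qquad\text{so that}\qquad H/\bar f=\mathcal E/(P\lambda). \tag{3}
$$

That the dynamics minimizes $H$ goes back to [2,3]. The following proof uses the Frank–Wolfe recursion [14].

Let $\bar m(n)=n^{-1}\sum_{t<n}m(t)$ and $v_i(n)=\xi_i\cdot B(\bar m(n))$. Since $B$ is affine, the strong law for bounded martingale differences gives

$$
y_i(n)/n=-v_i(n)/(P\sqrt N)+o(1).
$$

It also shows that the empirical conditional demand is $N^{-1/2}B_\mu(\bar m(n))+o(1)$. Whenever $v_i(n)$ is bounded away from zero, $y_i(n)$ is large and has the opposite sign. Therefore $v_i(n)m_i(n)=-h_i|v_i(n)|+o(1)\le v_i(n)m_i^*+o(1)$.

Put $\Delta_n=\|B(\bar m(n))\|_2^2-\mathcal E$. The gradient of $\|B\|_2^2$ at $\bar m(n)$ is $2v(n)$, so convexity gives $2v(n)\cdot(m(n)-\bar m(n))\le-\Delta_n+o(1)$. Since $\bar m(n+1)-\bar m(n)=(m(n)-\bar m(n))/(n+1)$, we obtain

$$
(n+1)\Delta_{n+1}\le n\Delta_n+o(1).
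$$

Thus $\Delta_n\to0$ and $B(\bar m(n))\to u$, which proves (3). The same argument applies to the batch game.

It is convenient to view the strategies as a table with one *row* per pattern. A nonzero $a_{ig}^\mu$ is an *entry* of row $\mu$, *owned* by agent $i$. Different rows are independent.

Suppose first that $\lambda\to\lambda_0\in(0,\infty)$. Consider an agent for which each strategy supplies the only entry of some row. These two rows contribute $x_{i1}^2+x_{i2}^2\ge1/2$ to $\|B(m)\|_2^2$, and different agents of this kind use different rows. Agent $i$ is of this kind with probability $[1-\exp(-\alpha\lambda_0w_ie^{-2\lambda_0})]^2+o(1)$. Redrawing one row changes the number of such agents by at most one, so this number is concentrated by the bounded differences inequality. Hence $\mathcal E\ge cN$ whp, and we have:

> **Result 1.** If $\lambda\to\lambda_0\in(0,\infty)$, then for every $\alpha>0$ there is $c>0$ such that $H/\bar f\ge c$ whp.

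From now on $\lambda\to\infty$, at an arbitrary rate. This includes the case $\lambda\propto N$ of [6,7].

## 3 Mean-field predictability

Let $z$ be a standard Gaussian variable, independent of $b=h\sqrt w$. Define $\tau>0$ and $\psi$ by

$$
\alpha\tau^2=1+\mathbb E\min(\tau^2z^2,b^2),\qquad \psi=\mathrm{Prob}(\tau|z|<b)=\overline{\operatorname{erf}\frac{h\sqrt w}{\tau\sqrt2}} . \tag{4}
$$

The first equation has a unique solution, because its right side divided by $\tau^2$ decreases strictly from $\infty$ to $0$. Consider the convex problem

$$
\mathcal D(\alpha)=\min_{|X|\le b}\left[\sqrt{\alpha(1+\mathbb EX^2)}-\mathbb E\,zX\right]
$$

over random variables $X$. Its first-order conditions hold when $X$ is $\tau z$ clipped to $[-b,b]$. Gaussian integration by parts gives $\mathbb E\,zX=\tau\psi$, so $\mathcal D=\tau(\alpha-\psi)$. The function $\mathcal D$ is continuous and strictly increasing, and it changes sign at

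$$
\alpha_c=\sup_{|X|\le b}\frac{(\mathbb E\,zX)^2}{1+\mathbb EX^2}. \tag{5}
$$

Thus $\alpha_c$ is the solution of $\alpha=\psi$. In particular $0<\alpha_c\le\mathrm{Prob}(wh>0)$.

**Gaussian strategies.** Replace $\omega_i^\mu$ and $\xi_i^\mu$ by independent centered Gaussians of variance $f_i/2$. This preserves their means and covariances. With $X_i=\sqrt{w_i}\,m_i$, we then have $B=\sqrt{\lambda/2}\,G\tilde X$, where $\tilde X=(1,X/\sqrt N)$ and $G$ is a $P\times(N+1)$ standard Gaussian matrix.

We use the convex Gaussian min-max theorem [15]. For $\tilde X$ and $v$ ranging over compact convex sets, any real $a$ and any $t>0$, it states that

$$
\mathrm{Prob}\Big(\big|\min_{\tilde X}\max_v v\cdot G\tilde X-a\big|>t\Big)\le2\,\mathrm{Prob}\Big(\big|\min_{\tilde X}\max_v\big(\|\tilde X\|_2\,\mathbf g\cdot v-\|v\|_2\,\mathbf z\cdot\tilde X\big)-a\big|\ge t\Big),
$$

where $\mathbf g,\mathbf z$ are independent standard Gaussian vectors.

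Take $\|v\|_2\le1$. After division by $\sqrt N$, the auxiliary problem is, up to $o_p(1)$, the positive part of

$$
\min_{|X_i|\le h_i\sqrt{w_i}}\left[\sqrt{\alpha(1+\|X\|_2^2/N)}-N^{-1}\textstyle\sum_iz_iX_i\right].
$$

This is solved by clipping, with the empirical version of (4). By the law of large numbers it converges to $\mathcal D$. So for Gaussian strategies $\mathcal E/(P\lambda)\to\mathcal D_+^2/(2\alpha)$ in probability.

**Sparse strategies.** We transfer this limit by Lindeberg's method, as in the sparse–dense comparisons of [16]. Let $\ell(t)=2L^2(\sqrt{1+t^2/L^2}-1)$. Its first three derivatives are bounded, $\ell''\le2$, and $t^2-t^4/(4L^2)\le\ell(t)\le t^2$. Put $\mathcal L(m)=\sum_\mu\ell(B_\mu(m)/\sqrt\lambda)$. The following three approximations hold in both ensembles.

First, let $\hat m$ minimize $\mathcal L$, and let $\hat m^\mu$ minimize $\mathcal L$ with the term $\mu$ removed. Comparing the two minima gives $|B_\mu(\hat m)|\le|B_\mu(\hat m^\mu)|$. Since $\hat m^\mu$ can be chosen independent of row $\mu$, the right side has fourth moment at most $C\lambda^2$. Therefore $\mathbb E|\mathcal E/\lambda-\min\mathcal L|\le CP/L^2$.

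Second, restrict each $m_i$ to the grid $h_i\{0,\pm1/Q,\dots,\pm1\}$. Independent unbiased rounding and $\ell''\le2$ show that the expected minimum rises by at most $P/Q^2$.

Third, replace the minimum over the grid by $\mathcal F=-\beta^{-1}\log\sum_me^{-\beta\mathcal L(m)}$. The error is at most $N\beta^{-1}\log(2Q+1)$.

Now fix $L,Q,\beta$ and a bounded test function $\Psi$ with three bounded derivatives. The third derivatives of $\Psi(\mathcal F/P)$ with respect to one pair $(\omega_i^\mu,\xi_i^\mu)$ are $O(\lambda^{-3/2}/P)$. The third absolute moments of that pair are $O(f_i)$ in both ensembles. Exchanging the pairs one at a time changes $\mathbb E\Psi(\mathcal F/P)$ by at most

$$
\sum_{i,\mu}Cf_i\lambda^{-3/2}/P=C\lambda^{-1/2}\to0.
$$

Letting $\beta$, $Q$ and $L$ tend to infinity, in this order, we arrive at:

> **Result 2.** If $\lambda\to\infty$, then in probability
> $$
> \frac H{\bar f}\to\frac{\tau^2}{2\alpha}(\alpha-\psi)_+^2 . \tag{6}
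> $$
> The limit is positive exactly when $\alpha>\alpha_c$.

For $\alpha>\alpha_c$, set $c=\bar f(\alpha\tau^2-1)$ and $\chi=\psi/(\alpha-\psi)$. Then (6) is the expression $H=(\bar f+c)/[2(1+\chi)^2]$ of [7], and $\alpha=\psi$ gives the critical lines found there.

A numerical difference from the static solution [6] was left unexplained in [7]. The equations in the appendix of [6] (arXiv version) are (4) with $w\propto f^2$, whereas the strategy distribution used in both papers gives $w\propto f$. If $f$ has density $\kappa f^{\kappa-1}$, then $f^2$ has the same type of density with exponent $\kappa/2$. So the line of [7] is the correct one, and the line of [6] at $\kappa$ is the correct line at $\kappa/2$.

## 4 Localization of the exploitable information

Fix $\alpha<\alpha_c$. Result 2 says only that $\|u\|_2^2=o_p(N\lambda)$. In this section we show that almost all components of $u$ are exactly zero, and then we describe the others. The idea is to set aside a few troublesome rows and cancel the demand in all the rest by small changes of $m$.

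For a set $S$ of rows, let $\partial S$ be the set of agents owning an entry in $S$. An entry in $S$ is *shared* if its owner has at least two entries in $S$. Let $\mathrm{sh}(S)$ be the number of shared entries. We use the norm

$$
\|v\|_*=\min_{v=v'+v''}\left(\lambda\|v'\|_1+\sqrt{N\lambda}\,\|v''\|_2\right).
$$

If $\|r\|_\infty\le t\lambda$ and $\|r\|_2\le t\sqrt{N\lambda}$ on the support of $v$, then $|r\cdot v|\le t\|v\|_*$.

**(A) Small sets share few entries.** *For each $\varepsilon>0$ there is $\eta>0$ such that, whp, $\mathrm{sh}(S)\le\varepsilon\lambda|S|$ whenever $|S|\le\eta N/\lambda$.*

Let $|S|=k$ and $t=k\lambda/N\le\eta\le1$. The numbers $n_i$ of entries of the agents in $S$ are independent, and $\mathrm{Prob}(n_i=j)\le(2Wt)^j/j!$. Hence $\mathbb E\,t^{-n_i\mathbf 1\{n_i\ge2\}/2}\le1+e^{2W}t$. Markov's inequality gives

$$
\mathrm{Prob}(\mathrm{sh}(S)>\varepsilon\lambda k)\le(Ct^{\varepsilon/2})^{\lambda k}.
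$$

There are at most $(C\lambda/t)^k$ sets of size $k$. For small $\eta$ and large $\lambda$, the product of these two bounds is at most $e^{-\lambda k}$. The sum over $k\ge1$ tends to zero.

**(B) Few agents have little effect.** *There is $C_0$ such that, for each fixed $\varepsilon\in(0,1]$, the following holds whp. If $T$ is a set of at most $\varepsilon N$ agents, and $v$ is supported on rows with at most $3\varepsilon\lambda$ entries owned by $T$, then*

$$
\sum_{i\in T}\sum_g|a_{ig}\cdot v|\le C_0\sqrt\varepsilon\,\|v\|_* . \tag{7}
$$

The left side equals $r\cdot v$, where $r=\sum_{i\in T,g}\pm a_{ig}$ for suitable signs. There are at most $5^N$ choices of $T$ and of the signs. For a fixed choice, the $r_\mu$ are independent and have variance at most $2W\varepsilon\lambda$.

Put $V_\mu=r_\mu^2\mathbf 1\{|r_\mu|\le3\varepsilon\lambda\}/(\varepsilon\lambda)$. Bernstein's inequality gives $\mathrm{Prob}(V_\mu\ge t)\le2e^{-t/(4W+2)}$, and so $\mathbb Ee^{V_\mu/(8W+4)}\le3$. A union bound shows that whp $\sum_\mu V_\mu\le CN$ for all choices, with $C$ independent of $\varepsilon$. On the support of $v$ we then have $\|r\|_\infty\le3\varepsilon\lambda$ and $\|r\|_2^2\le C\varepsilon N\lambda$. This proves (7).

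Since $\alpha<\mathrm{Prob}(wh>0)$, we can fix $c_0>0$ such that

$$
I=\{i:w_i\ge c_0,\ h_i\ge c_0\}
$$

has at least $(\alpha+c_0)N$ members for large $N$. Let $c_1=c_0^2/4$. Call row $\mu$ *regular* if its number of entries $d_\mu$ is at most $3\lambda$ and at least $c_1\lambda$ agents of $I$ have $\xi_i^\mu\ne0$. We have $\mathbb Ed_\mu=2\lambda$ and $\mathrm{Prob}(\xi_i^\mu\ne0)\ge f_i/2$. By Chernoff's bound, a row is irregular with probability at most $2e^{-c\lambda}$. So there are $o_p(N/\lambda)$ irregular rows.

**(C) Regular rows can be controlled.** *There is $c_*>0$ such that, whp, every $v$ supported on regular rows satisfies*

$$
\Phi(v):=\sum_{i\in I}|\xi_i\cdot v|\ge c_*\|v\|_* . \tag{8}
$$

We combine the expander argument of [17] with the compressible–incompressible decomposition of [18]. By (B) with $\varepsilon=1$, we have $\Phi(v)\le C_0\|v\|_*$ on regular rows. Apply (A) with $\varepsilon=c_1/8$, and put $k=\lfloor\eta N/\lambda\rfloor$. Write $v=v'+v''$, where $v'$ keeps the $k$ components of largest modulus.

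*Sparse part.* Order the support of $v'$ by decreasing modulus. Call a pair $(i,\mu)$ with $\xi_i^\mu\ne0$ late if $\xi_i$ is also nonzero on an earlier row. The first $j$ rows contain at most $\varepsilon\lambda j$ late pairs. Summation by parts gives $\sum_{\rm late}|v'_\mu|\le\varepsilon\lambda\|v'\|_1$. Nonzero values of $\xi_i^\mu$ have modulus $1/2$ or $1$, so

$$
\Phi(v')\ge\sum_{i\in I}\sum_\mu|\xi_i^\mu v'_\mu|-2\sum_{\rm late}|v'_\mu|\ge\frac{c_1}4\lambda\|v'\|_1 .
$$

Let $D=8C_0/c_1$. If $\lambda\|v'\|_1\ge D\sqrt{N\lambda}\|v''\|_2$, then $\Phi(v)\ge c_1\lambda\|v'\|_1/8$, and (8) follows.

Otherwise we normalize so that

$$
\|v''\|_2=1,\qquad\|v'\|_1\le D/\sqrt{\bar f},\qquad\|v''\|_\infty\le D'\sqrt{\bar f}, \tag{9}
$$

with $D'=\max(2D/\eta,\eta^{-1/2})$. The last bound follows from $\|v''\|_\infty\le\|v'\|_1/k$ if $k\ge1$, and from $\bar f>\eta$ if $k=0$. Now $\|v\|_*\le(D+1)\sqrt{N\lambda}$, so it suffices to prove $\Phi(v)\ge c\sqrt{N\lambda}$.

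*Nets.* Consider all pairs $(v',v'')$ with disjoint supports that satisfy (9), with $v'$ having at most $k$ nonzero components. Measure distances between pairs by $\sqrt{\bar f}\,\|v'-\tilde v'\|_1+\|v''-\tilde v''\|_2$. On regular rows, $\Phi/\sqrt{N\lambda}$ is $C_0$-Lipschitz for this distance.

The set of regular rows is random, but whp it omits at most $N/\lambda$ rows. We therefore build a separate net for each of the $e^{o(N)}$ possible sets, with net points chosen among the pairs to be covered. Since $k=o(N)$, covering $v'$ at any fixed precision costs only another factor $e^{o(N)}$.

*Compressible $v''$.* Fix a pair and $i\in I$. The variable $\xi_i\cdot v''$ has variance $f_i/2\ge c_0\bar f/2$, and by (9) its fourth moment is $O(\bar f^2)$. It is symmetric and independent of $\xi_i\cdot v'$. The Paley–Zygmund inequality thus gives $\mathrm{Prob}(|\xi_i\cdot v|\ge c\sqrt{\bar f})\ge c$. By independence of the agents, there is $c_2>0$ with

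$$
\mathrm{Prob}\big(\Phi(v)\le c_2\sqrt{N\lambda}\big)\le e^{-c_2N}.
$$

Put $\rho=c_2/(12C_0)$. Call $v''$ compressible if removing its $\lfloor\delta N\rfloor$ largest components leaves a vector of Euclidean norm at most $\rho$. For small $\delta$, the usual volume bound gives $6\rho$-nets for such pairs of total size at most $e^{c_2N/2}$. Hence whp $\Phi(v)\ge c_2\sqrt{N\lambda}/2$ for all of them that are supported on regular rows.

*Incompressible $v''$.* Now the remaining part of $v''$ has Euclidean norm larger than $\rho$, and its components are at most $(\delta N)^{-1/2}$ in modulus. Apply the Berry–Esseen theorem to this part, conditionally on the other components of $\xi_i$. It gives

$$
\mathrm{Prob}\big(|\xi_i\cdot v|\le t\sqrt{\bar f}\big)\le Ct+O(\lambda^{-1/2}).
$$

If $\Phi(v)\le c_0t\sqrt{N\lambda}/2$, this event occurs for at least $(\alpha+c_0/2)N$ agents of $I$. For fixed small $t$ and large $N$, that has probability at most $2^N(Ct)^{(\alpha+c_0/2)N}$. Nets of precision $c_0t/(4C_0)$ have total size at most $e^{o(N)}(C/t)^P$. The product is at most $(Ct^{c_0/2})^Ne^{o(N)}$, which tends to zero for small $t$. This completes the proof of (8).

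**(D) The support of $u$ is small.** *For every $\eta>0$, whp $u$ has at most $\eta N/\lambda$ nonzero components.*

By (5), replacing $h$ by $(1-\delta)h$ leaves a critical point of at least $(1-\delta)^2\alpha_c$. Fix $\delta>0$ so that this exceeds $\alpha$. Result 2 then provides $m^0$ with $|m_i^0|\le(1-\delta)h_i$ such that $r=B(m^0)$ satisfies $\|r\|_2^2=o_p(N\lambda)$.

Fix a small $\varepsilon$. Let $S_0$ consist of the irregular rows and the rows with $|r_\mu|>\varepsilon\lambda$. Then $|S_0|=o_p(N/\lambda)$. We enlarge this set by a device used for cores of random graphs [19]. Starting from $S=S_0$, add a row to $S$ whenever it has more than $\varepsilon\lambda$ entries owned by $\partial S$.

Each addition raises $\mathrm{sh}(S)$ by more than $\varepsilon\lambda$. Reaching size $2|S_0|+1$ would contradict (A) with parameter $\varepsilon/2$. So whp the process stops with $|S|\le2|S_0|$. The set $T=\partial S$ satisfies

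$$
|T|\le3\lambda|S|+\sum_\mu d_\mu\mathbf 1\{d_\mu>3\lambda\}=o_p(N).
$$

Let $R$ be the complement of $S$, and put $r'=r+\sum_{i\in T}(m_i^*-m_i^0)\xi_i$. For every $v$ supported on $R$, (7) and (8) give

$$
|r'\cdot v|\le(\varepsilon+C_0\sqrt\varepsilon)\|v\|_*,\qquad\sum_{i\in I\setminus T}|\xi_i\cdot v|\ge(c_*-C_0\sqrt\varepsilon)\|v\|_* .
$$

For small $\varepsilon$, it follows that $|r'\cdot v|\le\delta c_0\sum_{i\in I\setminus T}|\xi_i\cdot v|$. By the separating hyperplane theorem, there are numbers $|z_i|\le\delta c_0$ such that $r'+\sum_{i\in I\setminus T}z_i\xi_i$ vanishes on $R$.

Define $m_i=m_i^*$ on $T$, $m_i=m_i^0+z_i$ on $I\setminus T$, and $m_i=m_i^0$ elsewhere. Then $|m_i|\le h_i$. The vector $B(m)$ equals $u$ on $S$ and vanishes on $R$. Since $u$ has minimal norm, $u$ vanishes on $R$. This proves (D).

**The remaining rows.** For $\sigma=\pm1$ define

$$
Y_\mu^\sigma=\sum_{(i,g):\,a_{ig}^\mu\ne0}\frac{\sigma a_{ig}^\mu-h_i}2 .
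$$

Each term is the least possible value of $\sigma x_{ig}a_{ig}^\mu$. Hence $\sigma B_\mu(m)\ge Y_\mu^\sigma$ for all admissible $m$.

Say that two rows are adjacent if some agent owns entries in both. Let $U$ be a connected component of the support of $u$, and let $\sigma_\mu=\operatorname{sign}u_\mu$. By the first-order conditions for (2), each agent minimizes $\sum_gx_{ig}\,a_{ig}\cdot u$. An unshared entry of $U$ therefore contributes exactly its least value, and a shared entry contributes at most one unit more. If row $\mu$ has $\mathrm{sh}_\mu$ shared entries, then

$$
0<|u_\mu|\le Y_\mu^{\sigma_\mu}+\mathrm{sh}_\mu . \tag{10}
$$

By (A) and (D), for each fixed $\varepsilon>0$, whp every component satisfies

$$
0<\sum_{\mu\in U}|u_\mu|\le Z(U,\sigma):=\sum_{\mu\in U}Y_\mu^{\sigma_\mu}+\varepsilon\lambda|U| . \tag{11}
$$

To count the sets that can satisfy (11), introduce

$$
J(\theta)=\overline{w\left(2-e^{\theta(1-h)/2}-e^{-\theta(1+h)/2}\right)},\qquad J=\sup_{\theta>0}J(\theta). \tag{12}
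$$

Since $J'(0)=\overline{wh}$, we have $J>0$. Given $0<\gamma<J$, choose $\theta$ and $\varepsilon$ with $J(\theta)-2\theta\varepsilon>\gamma$.

Each position $(i,g)$ contributes to $\mathbb Ee^{\theta Y_\mu^\sigma}$ the factor

$$
1+\frac{f_i}2\left(e^{\theta(1-h_i)/2}+e^{-\theta(1+h_i)/2}-2\right)\ge\frac12 .
$$

Thus $\mathbb Ee^{\theta Y_\mu^\sigma}\le e^{-\lambda(J(\theta)+o(1))}$. Moreover, restricting the expectation to the event that $j$ specified positions hold entries multiplies this bound by at most $(C\bar f)^j$.

A connected set of $k$ rows is spanned by a bipartite tree with $j\le k-1$ agents and $k+j-1$ entries. There are at most $C^k$ shapes of such trees, including the choice of strategy at each entry. For each shape, the labelings have total weight at most $P^kN^j(C\bar f)^{k+j-1}\le P(C\lambda)^{2k}$. The factor $(C\lambda)^{2k}$ and the $2^k$ choices of signs are absorbed by the margin in the exponent. So for large $N$ and all $k\ge1$,

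$$
\mathbb E\sum_{U\ {\rm connected},\ |U|=k}\ \sum_\sigma e^{\theta Z(U,\sigma)}\le Pe^{-\gamma\lambda k}. \tag{13}
$$

Finally, let $\mathcal R_k$ be the sum of $Z(U,\sigma)_+^2$ over all connected sets of size at least $k$ and all signs. By (11), whp $\mathcal R_k$ bounds the contribution to $\mathcal E$ of the components of size at least $k$. By (13),

$$
\mathbb E\mathcal R_k+\mathrm{Prob}(\mathcal R_k>0)\le CPe^{-\gamma\lambda k}. \tag{14}
$$

## 5 Deterministic decisions and additive noise

Let all $h_i=1$. Then $J=1$, and we take $\gamma=5/6$. Now $-Y_\mu^\sigma$ is the number of entries of sign $-\sigma$ in row $\mu$.

Call a nonempty row *one-sided* if all its entries have the same sign. The demand in such a row vanishes only if none of the strategies that trade there is used. This is harmless as long as each agent can turn to its other strategy. Call an agent *trapped* if both its strategies have entries in one-sided rows, and let $K$ be the number of trapped agents. We show that they account for $\mathcal E$ to leading order.

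Call a row *nearly one-sided* if $Y_\mu^\sigma>-2\varepsilon\lambda$ for some $\sigma$. Whp the following two properties hold:

1. No agent has two entries in the same nearly one-sided row.
2. No two nearly one-sided rows are joined by two different agents.

Indeed, the exponential bound preceding (13) shows that the expected numbers of violations are $O(\lambda^2e^{-\gamma\lambda})$ and $O(\lambda^4e^{-2\gamma\lambda})$, respectively.

By (11), a component of the support of $u$ of size one or two consists of nearly one-sided rows. Size one is impossible, since property 1 gives $\mathrm{sh}_\mu=0$, in contradiction with (10).

In a component $\{\mu,\nu\}$, exactly one agent $i$ has shared entries, one in each row. Since $Y_\mu^{\sigma_\mu}$ is a nonpositive integer, (10) forces it to vanish. The same holds for $\nu$, so both rows are one-sided. Their unshared entries contribute zero. Hence $|u_\mu|=x_{ig}$ and $|u_\nu|=x_{ig'}$, where $g,g'$ are the strategies holding the shared entries.

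If $g=g'$, optimality would require $x_{ig}=0$, a contradiction. So $g\ne g'$, and agent $i$ is trapped. It uses both strategies, so $a_{i1}\cdot u=a_{i2}\cdot u$. This gives $|u_\mu|=|u_\nu|=1/2$. Different components give different agents, and therefore $\mathcal E\le K/2+\mathcal R_3$.

For the converse, consider the connected components of the set of all one-sided rows. By properties 1 and 2, each trapped agent joins two distinct rows of one component, and no pair of rows is joined by two agents. A component of size $k\ge3$ thus has at most $k^2$ trapped agents, while its natural signs give $Z=\varepsilon\lambda k\ge k$. So at least $K-\mathcal R_3$ trapped agents belong to components of size two. Each of these components contributes at least $x_{i1}^2+x_{i2}^2\ge1/2$. We conclude that whp

$$
|\mathcal E-K/2|\le\mathcal R_3 . \tag{15}
$$

It remains to find the law of $K$. Put

$$
\Lambda=P^2e^{-2\lambda}\sum_if_i^2\sim\alpha^2\,\overline{w^2}\,N\lambda^2e^{-2\lambda}. \tag{16}
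$$

By (14), both $\mathbb E\mathcal R_3$ and $\mathrm{Prob}(\mathcal R_3>0)$ are $O(\Lambda e^{-\lambda/2})$.

A row has no negative entry with probability $\pi_0=\prod_i(1-f_i/2)^2\le e^{-\lambda}$. Given this event, its positions are occupied independently with probabilities $p_i=f_i/(2-f_i)$. The same holds for the opposite sign. The supports of the one-sided rows can therefore be generated as follows. Draw $M\sim\mathrm{Bin}(P,2\pi_0)$ rows, occupy their positions independently with probabilities $p_i$, and discard the empty ones.

Given $M$, the agents are trapped independently, with probabilities

$$
\rho_i=\left[1-(1-p_i)^M\right]^2 .
$$

Since $\rho_i\le M^2f_i^2$, we have $\mathbb EK\le4\Lambda+O(\lambda^2e^{-\lambda})$. If $\Lambda\to0$, it follows that $K=\mathcal R_3=0$ whp.

If instead $\Lambda$ is bounded away from zero, then $e^\lambda=O(\lambda\sqrt N)$. In this case $\pi_0\sim e^{-\lambda}$ and $P\pi_0\to\infty$, so $M=2Pe^{-\lambda}(1+o_p(1))$. Also $p_i\sim f_i/2$ and $Mp_i=o_p(1)$, uniformly in $i$. Consequently

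$$
\max_i\rho_i=o_p(1),\qquad\sum_i\rho_i=\Lambda(1+o_p(1)).
$$

When $\Lambda$ has a finite limit, $K$ is asymptotically Poisson and $\mathcal R_3=0$ whp. When $\Lambda\to\infty$, Chebyshev's inequality gives $K/\Lambda\to1$, and $\mathcal R_3/\Lambda\to0$, both in probability. Together with (3) and (15), this proves our main result.

> **Result 3.** Let all $h_i=1$, let $\alpha<\alpha_c$, and let $\lambda\to\infty$.
>
> (a) If $\Lambda\to\infty$, then
> $$
> \frac H{\bar f}=\frac\alpha2\,\overline{w^2}\,\lambda e^{-2\lambda}\,(1+o_p(1)). \tag{17}
> $$
>
> (b) If $\Lambda\to\Lambda_0\in[0,\infty)$, then $2NPH$ is whp an integer, and its law converges to the Poisson law of mean $\Lambda_0$. In particular, for $\lambda=\frac12\log N+\log\log N+t$,
> $$
> \mathrm{Prob}(H=0)\to\exp\left(-\tfrac14\,\alpha^2\,\overline{w^2}\,e^{-2t}\right). \tag{18}
> $$
>
> If $t\to+\infty$ at any rate, then $H$ is exactly zero whp.

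The shape of the frequency distribution enters only through $\alpha_c$ and $\overline{w^2}$. For the bimodal and power-law families of [7], multiplied by any common factor,

$$
\overline{w^2}=\frac{1-q+qf_0^2}{(1-q+qf_0)^2}\qquad\text{and}\qquad\overline{w^2}=\frac{(\kappa+1)^2}{\kappa(\kappa+2)},
$$

respectively. Here $q$ is the fraction of agents with relative frequency $f_0$.

Since $\overline{w^2}\ge1$, heterogeneity increases the residual predictability at fixed $\alpha$ and $\lambda$. Moreover $\rho_i$ is asymptotically proportional to $f_i^2$. The traders who get trapped are thus mostly the more frequent ones.

## 6 Multiplicative decision noise

Suppose now that $\overline{w(1-h)}>0$, so that a finite fraction of the trades is made by agents who cannot abandon a strategy completely. Then $J(\theta)<1$ for all $\theta$, and $J(\theta)\to-\infty$ as $\theta\to\infty$. The supremum in (12) is therefore attained, and $0<J<1$.

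By (11), $\mathcal E\le\mathcal R_1$ whp. Equation (14) shows that, for every $\gamma<J$, whp $\mathcal E\le Pe^{-\gamma\lambda}$. It also shows that $\mathcal E=0$ whp if $\liminf\lambda/\log N>1/J$.

A single row can now be an obstruction. Since $B_\mu(m)\ge Y_\mu^+$ for all admissible $m$,

$$
\mathcal E\ge\#\{\mu:Y_\mu^+\ge1\}.
$$

Assume $\limsup\lambda/\log N<1/J$. Then $\max_if_i\to0$, and $\lambda^{-1}\log\mathbb Ee^{\theta Y_\mu^+}\to-J(\theta)$ for every real $\theta$. The limit is finite and differentiable everywhere. By the Gärtner–Ellis theorem [20], $Y_\mu^+/\lambda$ satisfies a large deviation principle at speed $\lambda$, with rate function $\sup_\theta[\theta x+J(\theta)]$.

This function is finite and continuous, and it equals $J$ at $x=0$. Hence $\mathrm{Prob}(Y_\mu^+\ge1)\ge e^{-(J+o(1))\lambda}$. The number of such rows is binomial with diverging mean, so whp it is at least half its mean. This matches the upper bound.

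> **Result 4.** Let $\overline{w(1-h)}>0$, let $\alpha<\alpha_c$, and let $\lambda\to\infty$. If $\limsup\lambda/\log N<1/J$, then
> $$
> H/\bar f=e^{-(J+o_p(1))\lambda}. \tag{19}
> $$
> If $\liminf\lambda/\log N>1/J$, then $H=0$ whp.

For a common learning rate $\Gamma$, the maximum in (12) is at $\theta=2\Gamma$. For any frequency distribution,

$$
J=2\left(1-e^{-\Gamma\tanh\Gamma}\cosh\Gamma\right). \tag{20}
$$

As $\Gamma\to\infty$ this tends to $1$, whereas the exponent in (17) is $2$. The noiseless limit is therefore singular. Arbitrarily weak multiplicative noise more than doubles the leading term of the threshold. The same holds for noise on an arbitrarily small but finite fraction of the trades. This jump cannot be seen in the mean-field line (5), which is continuous in $h$.

## 7 Summary and discussion

We have determined when the CMG is informationally efficient, for mean trading frequencies of any order from $1/N$ to $1$. For $\alpha>\alpha_c$ and $\lambda\to\infty$, the mean-field formula (6) is exact. For $\alpha<\alpha_c$ the behavior depends on the activity:

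| Activity | Deterministic or additive noise | Multiplicative noise |
|---|---|---|
| $\lambda$ finite | $H/\bar f$ bounded away from $0$ | $H/\bar f$ bounded away from $0$ |
| $\lambda\to\infty$, below threshold | $H/\bar f\sim\frac\alpha2\overline{w^2}\lambda e^{-2\lambda}$ | $H/\bar f=e^{-(J+o(1))\lambda}$ |
| Threshold | $\frac12\log N+\log\log N+O(1)$ | $(J^{-1}+o(1))\log N$ |
| Above threshold | $H=0$ | $H=0$ |

Exact efficiency thus requires two conditions. The agents must be numerous enough relative to the patterns, as found in [6,7]. In addition, a logarithmic number of them must trade at each round. The first condition is collective, while the second comes from single patterns or pairs of patterns. The results allow any joint distribution of bounded relative frequencies and learning rates, an extension suggested in [7].

Several questions remain open. We have not treated the volatility, which is not determined by the time averages in (3). At $\alpha=\alpha_c$ we know only that $H/\bar f\to0$. At finite $\lambda$ we have proved positivity but have not computed $H$. Finally, it would be interesting to allow unbounded relative frequencies, since (17) must change when $\overline{w^2}$ diverges.
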